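\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath,fullpage}

\DeclareMathOperator{\Res}{Res}
\renewcommand\S{\mathcal S}
\newcommand\C{\mathcal C}
\newcommand\hp{\hat{\pi}}
\newcommand\one{\mathbf 1}
\newcommand\e{\mathbf e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Counting and comparing the periodic patterns of signed shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A periodic pattern of a map records the relative order of the points in a periodic orbit. Archer and Elizalde showed that, with an exception for reverse shifts, the periodic patterns of a signed shift correspond to the cyclic permutations that split into monotone segments whose directions are given by its signature. We give an exact formula for the number of periodic patterns of every signed shift. We then determine all pairs of signed shifts that have equally many periodic patterns of each length. Apart from reversal of the signature, the only coincidences come from complementing an alternating signature, a concatenation of copies of $+-$ and $-+$, or a constant signature of length two. As a consequence, we classify all vector grid classes up to cyc-Wilf-equivalence.
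\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

The relative order of the points in the orbits of an interval map carries much information about the map. For a piecewise monotone map, the growth rate of the number of permutations that arise in this way determines the topological entropy~\cite{BKP}. Signed shifts are a natural family in which to study these permutations. They model the sawtooth maps with $k$ full branches, each increasing or decreasing according to a signature $\sigma\in\{+,-\}^k$, and they include the shifts and the tent map. The permutations realized by their orbits are described in~\cite{Amigo,EM}.

Archer and Elizalde~\cite{AE} considered periodic orbits. Their main theorem identifies the periodic patterns of a signed shift, other than a reverse shift, with the cycles in a permutation class $\S^\sigma$. They counted the periodic patterns of shifts, reverse shifts and the tent map, the last count going back to Weiss and Rogers~\cite{WR}. Archer and Lauderdale~\cite{AL} enumerated the cycles in $\S^\sigma$ for all signatures of length $3$ and found which of these give the same numbers. They also proved that the two alternating signatures of any length give the same numbers. Alternating signatures are tied to the joint distribution of peaks and cycle type, for which see~\cite{DFH,GZ}.

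Here we treat all signatures. Theorem~\ref{thm:enum} gives a formula that, combined with the results of~\cite{AE}, counts the periodic patterns of every signed shift and every length. Our main result, Theorem~\ref{thm:main}, says exactly when two signed shifts give the same numbers. It shows that the numbers of periodic patterns determine the signature up to reversal, with an explicit list of exceptions. Special cases are worked out in Section~\ref{sec:special}, and consequences for pattern-avoiding cycles are given in Section~\ref{sec:avoid}.

The enumeration combines a theorem of Gessel and Reutenauer~\cite{GR}, in the form given by Elizalde and Troyka~\cite{ET}, with a matrix version of the usual inclusion--exclusion on descent sets (compare~\cite{Zh}). For the classification, we recast the formula as an interpolation problem at the points $\pm1$ and differentiate it. The derivative involves the product of a lattice path polynomial and its reciprocal. Products of this kind are familiar from homometric sets~\cite{RS} and from the reconstruction of a word from the compositions of its factors~\cite{ADMOP}. In those problems the product does not always determine the object, and much of our work consists of removing this ambiguity.

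\subsection{Periodic patterns and signed shifts}

Let $f$ be a map from a linearly ordered set to itself, and let $x$ be a point of least period $n$. The {\em periodic pattern} of $f$ at $x$ is the permutation $\pi\in\S_n$ whose entries are ordered like $x,f(x),\dots,f^{n-1}(x)$. Moving $x$ along its orbit rotates $\pi$. We write $p_n(f)$ for the number of periodic patterns of length $n$ up to rotation.

A {\em signature} is a word $\sigma=\sigma_0\dots\sigma_{k-1}$ in the letters $+$ and $-$, which we identify with $\pm1$. Order the infinite words over $\{0,\dots,k-1\}$ as follows: if $s$ and $t$ first differ in position $j$, then $s\prec_\sigma t$ when $\sigma_{s_1}\cdots\sigma_{s_{j-1}}(t_j-s_j)>0$. For $k\ge2$, the {\em signed shift} $\Sigma_\sigma$ is the map on this ordered set that erases the first letter.

We denote by $\sigma^R$ the reversal of $\sigma$, and by $\sigma^c$ its {\em complement}, in which every sign is changed. Let $a_t$ and $b_t$ be the numbers of pluses and minuses among $\sigma_0,\dots,\sigma_{t-1}$. Put $a=a_k$ and $b=b_k$, and call $h=a-b$ the {\em height} of $\sigma$. Let $\nu(\sigma)$ be the number of indices $t$ with $\sigma_{t-1}\ne\sigma_t$. We say that $\sigma$ is {\em alternating} if $\nu(\sigma)=k-1$, and {\em paired} if it is a concatenation of copies of $+-$ and $-+$. For example, ${+}{-}{-}{+}{-}{+}$ is paired.

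\subsection{The $\sigma$-class}

The class $\S^\sigma$ consists of the permutations that can be cut into $k$ possibly empty segments, numbered from $0$, so that segment $t$ increases if $\sigma_t=+$ and decreases if $\sigma_t=-$. It is also known as a vector grid class. Let $\C_n^\sigma$ be the set of $n$-cycles in $\S^\sigma$, and let $c_\sigma(n)=|\C_n^\sigma|$. For $\pi\in\S_n$, let $\hp$ be the cycle $(\pi_1,\dots,\pi_n)$. We will use the following results from~\cite[Theorem 2.1, Proposition 2.6 and Section 3.4]{AE}.

\begin{theorem}[\cite{AE}]\label{thm:AE}
Let $k\ge2$. If $\sigma\ne-^k$ or $n\not\equiv2\pmod4$, then $\pi\in\S_n$ is a periodic pattern of $\Sigma_\sigma$ if and only if $\hp\in\C_n^\sigma$, and so $p_n(\Sigma_\sigma)=c_\sigma(n)$. In the remaining case,
$$p_n(\Sigma_{-^k})=c_{-^k}(n)-c_{-^k}(n/2)+c_{-^{k-1}}(n/2).$$
\end{theorem}

The last formula is proved in~\cite{AE} for $n\ge6$, and both of its sides equal $1$ for $n=2$.

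\section{Enumeration of periodic patterns of the signed shift}\label{sec:enum}

Let $\e_0,\dots,\e_{k-1}$ be the standard row vectors of length $k$, let $\e_k=0$, and let $\one$ be the column vector of ones. Define $k\times k$ matrices $M_+$, $M_-$ and $N$ by
$$\e_tM_\varepsilon=\begin{cases}\e_t&\text{if }\varepsilon=\sigma_t,\\ \e_{t+1}&\text{if }\varepsilon\ne\sigma_t,\end{cases}\qquad\qquad N=M_+-M_-.$$
In view of Theorem~\ref{thm:AE}, the next result gives $p_n(\Sigma_\sigma)$ for all $\sigma$ and $n$. As usual, $\mu$ is the M\"obius function.

\begin{theorem}\label{thm:enum}
For every signature $\sigma$ and every $n\ge1$,
\begin{equation}\label{eq:main}
c_\sigma(n)=\frac1n\sum_{d\mid n}\mu(d)\,\chi_\sigma(d,n/d),
\end{equation}
where
\begin{equation}\label{eq:chi}
\sum_{m\ge1}\chi_\sigma(d,m)\frac{y^m}{m!}=\e_0\bigl(e^{yN^d}-I\bigr)\bigl(M_+-M_-e^{yN^d}\bigr)^{-1}\one.
\end{equation}
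\end{theorem}

The proof starts with a greedy test for membership in $\S^\sigma$. The {\em descent word} of $\tau\in\S_n$ is $w_1\dots w_{n-1}$, where $w_i$ is the sign of $\tau_{i+1}-\tau_i$.

\begin{lemma}\label{lem:greedy}
The number $\e_0M_{w_1}\cdots M_{w_{n-1}}\one$ equals $1$ if $\tau\in\S^\sigma$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Write $\e_0M_{w_1}\cdots M_{w_{i-1}}=\e_{t(i)}$. If $t(n)<k$, assigning $\tau_i$ to segment $t(i)$ shows that $\tau\in\S^\sigma$. Conversely, suppose that $\tau\in\S^\sigma$, with $\tau_i$ in segment $s(i)$. Then $t(i)\le s(i)$ by induction on $i$. Indeed, $t$ grows by at most one at each step, and it does not grow when $t(i)=s(i)=s(i+1)$. Hence $t(n)<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
Let $(n_1,\dots,n_l)$ be a composition of $n$. By~\cite[Corollary 2.2]{GR} and~\cite[Theorem 3.1(b)]{ET}, the number of $n$-cycles whose descents all lie among the partial sums of this composition is
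$$\frac1n\sum_{d\mid\gcd(n_1,\dots,n_l)}\mu(d)\binom{n/d}{n_1/d,\dots,n_l/d}.$$
Substituting $M_+=N+M_-$ turns $M_{w_1}\cdots M_{w_{n-1}}$ into the sum of $N^{n_1-1}M_-N^{n_2-1}\cdots M_-N^{n_l-1}$ over the compositions whose partial sums include all descents of $\tau$. Summing Lemma~\ref{lem:greedy} over all $n$-cycles, we obtain~\eqref{eq:main} with
$$\chi_\sigma(d,m)=\sum\binom{m}{m_1,\dots,m_l}\,\e_0N^{dm_1-1}M_-N^{dm_2-1}\cdots M_-N^{dm_l-1}\one,$$
summed over the compositions of $m$. The matrix $N$ is triangular with diagonal $\sigma$, so it is invertible. Thus the exponential generating function of these numbers is $\e_0\Phi(I-M_-\Phi)^{-1}\one$, where $\Phi=(e^{yN^d}-I)N^{-1}$. Since $(I-M_-\Phi)N=M_+-M_-e^{yN^d}$, this is~\eqref{eq:chi}.
\end{proof}

We next put~\eqref{eq:chi} in a form that is easier to compute with. Let $\omega_t=(1-x)^{a_t}(1+x)^{b_t}$ and $\omega=\omega_k$. For $0\le t<k$, let
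$$(f_t^+,f_t^-)=\begin{cases}\omega_t\cdot(1,\,1-x)&\text{if }\sigma_t=+,\\ \omega_t\cdot(1+x,\,1)&\text{if }\sigma_t=-.\end{cases}$$
We work with functions that are analytic on two small discs around $x=1$ and $x=-1$, possibly given by a different formula on each. We write $f\equiv g$ if $(f-g)/\omega$ has no pole at $\pm1$.

\begin{lemma}\label{lem:interp}
Let $H$ be such a function, with $H(\pm1)\neq0$. There are unique numbers $v_0,\dots,v_{k-1}$ for which the polynomials
$$U_\sigma=1+\sum_t v_tf_t^+,\qquad V_\sigma=1+\sum_t v_tf_t^-$$
satisfy $U_\sigma\equiv HV_\sigma$. If $U_t$ and $V_t$ are obtained by omitting the terms of index $t$ and higher, then
\begin{equation}\label{eq:rec}
v_t=\left.\frac{HV_t-U_t}{\omega_t}\right|_{x=1}\ \text{ if }\sigma_t=+,\qquad
v_t=\left.\frac{U_t/H-V_t}{\omega_t}\right|_{x=-1}\ \text{ if }\sigma_t=-.
\end{equation}
Put $F_\sigma[H]=1+\sum_tv_t$. Then the series~\eqref{eq:chi} equals $F_\sigma[e^{yx^d}]-1$.
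\end{lemma}

\begin{proof}
Both $f_t^+$ and $f_t^-$ are multiples of $\omega_t$. So the congruence holds if and only if $\omega_t$ divides $U_t-HV_t$ for every $t\le k$. Given this for $t$, the condition for $t+1$ is~\eqref{eq:rec}.

Identify $\e_t$ with $\omega_t$ in $\mathbb C[x]/(\omega)$. Then $\e_tM_\pm=f_t^\pm$, and $N$ is multiplication by $x$, because $f_t^+-f_t^-=x\omega_t$. The right side of~\eqref{eq:chi} is $v\one$ for a row vector $v$ that satisfies $\e_0+vM_+=(\e_0+vM_-)e^{yN^d}$. This equation says that $U_\sigma\equiv e^{yx^d}V_\sigma$.
\end{proof}

It will be important to treat $e^y$ as an independent variable. Let $\iota_0=1$, and let $\iota_1$ be the function equal to $1$ near $x=1$ and to $-1$ near $x=-1$. For $\epsilon\in\{0,1\}$ and $d\equiv\epsilon\pmod2$, define
\begin{equation}\label{eq:G}
G^\epsilon_\sigma(z,y,d)=F_\sigma\bigl[z^{\iota_\epsilon}\exp\bigl(y(x^d-\iota_\epsilon)\bigr)\bigr].
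\end{equation}
Then the series~\eqref{eq:chi} is $G_\sigma^\epsilon(e^y,y,d)-1$.

\begin{proposition}\label{prop:shape}
We have $G^0_\sigma\in\mathbb Q[z,z^{-1},y,d]$ and $G^1_\sigma\in\mathbb Q[z,y,d]$. For $d$ of a fixed parity and $m\ge1$,
\begin{equation}\label{eq:shape}
\chi_\sigma(d,m)=\sum_{0<|j|\le k}Q_j(m,d)\,j^m+Z_m(d),
\end{equation}
where the $Q_j$ and $Z_m$ are polynomials and $Z_m=0$ for large $m$. For odd $d$, all the $Z_m$ vanish, $Q_j=0$ for $j<0$, and $Q_k=2^{-\nu(\sigma)}$.
\end{proposition}

\begin{proof}
By~\eqref{eq:rec} and induction, $v_t$ is a polynomial of degree at most $t+1$, with rational coefficients, in the Taylor coefficients of $H$ at $1$ and of $1/H$ at $-1$. For the function in~\eqref{eq:G}, each of these is a polynomial in $y$ and $d$ multiplied by $z$, except that the factor is $z^{-1}$ at the point $-1$ when $d$ is even. This proves the first statement. It also shows that the coefficient of $z^0$ in $G^1_\sigma$ does not involve $y$. Equation~\eqref{eq:shape} follows because $m!\,[y^m]\,y^ie^{jy}=m(m-1)\cdots(m-i+1)j^{m-i}$ for $j\ne0$.

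It remains to find the coefficient of $z^k$ for odd $d$. We have $v_0=z-1$. If $t\ge1$ and $\sigma_t=+$, the only term in~\eqref{eq:rec} that can reach degree $t+1$ in $z$ is $Hv_{t-1}f^-_{t-1}/\omega_t$. At $x=1$ it equals $zv_{t-1}$ if $\sigma_{t-1}=+$, and $zv_{t-1}/2$ if $\sigma_{t-1}=-$. The case $\sigma_t=-$ is symmetric. So the leading coefficient is halved at each change of sign.
\end{proof}

In~\eqref{eq:main}, the terms with $d\ge2$ are at most $k^{n/2}$ times a polynomial in $n$, and so is the correction in Theorem~\ref{thm:AE}. This gives the following.

\begin{corollary}\label{cor:asym}
For $k\ge2$, both $c_\sigma(n)$ and $p_n(\Sigma_\sigma)$ are asymptotic to $k^n/(2^{\nu(\sigma)}n)$.
\end{corollary}

Finally, we record the two basic symmetries.

\begin{lemma}\label{lem:sym}
We have $c_{\sigma^R}(n)=c_\sigma(n)$ and $\chi_{\sigma^c}(d,m)=(-1)^{(d-1)m}\chi_\sigma(d,m)$.
\end{lemma}

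\begin{proof}
The first equality, already noted in~\cite{AE}, follows by conjugating by $i\mapsto n+1-i$. For the second, replacing $x$ by $-x$ and exchanging $U$ and $V$ in Lemma~\ref{lem:interp} shows that $F_{\sigma^c}[H]=F_\sigma[1/H(-x)]$.
\end{proof}

In particular, $c_{\sigma^c}(n)=c_\sigma(n)$ when $n\not\equiv2\pmod4$. This was conjectured in~\cite{AL}, but it is also a direct consequence of~\cite[Theorem 4.1]{GR}.

\section{Enumeration for special cases}\label{sec:special}

For a given signature, $k$ steps of~\eqref{eq:rec} produce a closed formula. For instance,
$$G^1_{++-}=\tfrac14\bigl(2z^3-(1+2dy)z^2+2z+1\bigr),\qquad G^0_{++-}=z-\tfrac12dy.$$
These give $c_{++-}(n)=1,1,2,5,15,42,120,338$ for $1\le n\le8$, in agreement with~\cite{AL}. In this section we work out the families that appear as exceptions in the main theorem. From now on, $u=1-x^2$.

\subsection{Shifts and reverse shifts}

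Let $\sigma=+^k$, and put $w=1-x$ and $v=\sum_tv_tw^t$. The congruence $1+v\equiv H(1+wv)$ gives $1+v\equiv(1-w)H/(1-wH)$. Hence $F_\sigma[H]=[w^{k-1}]\,H/(1-wH)=\sum_{j=1}^k[w^{k-j}]H^j$, and
\begin{equation}\label{eq:shift}
\chi_{+^k}(d,m)=\sum_{j=1}^k(-1)^{k-j}\binom{dm}{k-j}j^m.
\end{equation}
This is equivalent to the known enumeration of cycles by descents~\cite{GR,AE}.

\begin{corollary}\label{cor:const}
Let $k\ge2$. Then $p_n(\Sigma_{+^k})=p_n(\Sigma_{-^k})$ for all $n$ if and only if $k=2$.
\end{corollary}

\begin{proof}
For $k=2$, it is shown in~\cite[Section 3]{AE} that both sides count primitive binary necklaces when $n\ge3$, and both equal $1$ when $n\le2$. Let $k\ge3$ and $n=2r$, with $r$ an odd prime. By Lemma~\ref{lem:sym} and~\eqref{eq:shift}, up to errors $O(r^k(k-2)^r)$,
$$c_{-^k}(n)-c_{+^k}(n)\approx\frac{k^r-2r(k-1)^r}{r},\qquad c_{-^k}(r)-c_{-^{k-1}}(r)\approx\frac{k^r-(r+1)(k-1)^r}{r}.$$
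By Theorem~\ref{thm:AE}, $p_n(\Sigma_{-^k})-p_n(\Sigma_{+^k})$ is asymptotic to $-(k-1)^r$.
\end{proof}

\subsection{Paired and alternating signatures}

Let $\sigma$ be paired, of length $2r$, so that $\omega=u^r$. Define its {\em block sequence} $s=(s_0,\dots,s_{r-1})$ by $s_j=\sigma_{2j}$. For $\alpha=\sum_j\alpha_ju^j$, write $s*\alpha=\sum_{j<r}s_j\alpha_ju^j$. The difference $(f_{2j}^+,f_{2j}^-)-(f_{2j+1}^+,f_{2j+1}^-)$ equals $(x^2u^j,0)$ if $s_j=+$, and $(0,x^2u^j)$ if $s_j=-$. In the coordinates $\alpha_j=v_{2j}+v_{2j+1}$ and $\beta_j=-v_{2j+1}$, we therefore have $F_\sigma[H]=1+\sum_j\alpha_j$ and
\begin{equation}\label{eq:UVpaired}
U_\sigma+V_\sigma=2+2\alpha+x^2\beta-x(s*\alpha),\qquad U_\sigma-V_\sigma=x\alpha+x^2(s*\beta).
\end{equation}

\begin{proposition}\label{prop:paired}
Let $d$ be even. If $\sigma$ is paired, then $\chi_\sigma(d,m)=0$. If $\sigma=(+-)^b+$ with $b\ge1$, then $\chi_\sigma(d,m)=(-1)^b\binom{dm/2-1}{b}$. In both cases, $c_\sigma(n)=c_{\sigma^c}(n)$ for all $n$.
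\end{proposition}

\begin{proof}
Here $H=\exp(y(1-u)^{d/2})$ is a power series in $u$ with nonzero constant term. For paired $\sigma$, try $\alpha=0$, so that
$$U_\sigma=1+(1-u)\sum_{s_j=+}\beta_ju^j,\qquad V_\sigma=1+(1-u)\sum_{s_j=-}\beta_ju^j.$$
The congruence $U_\sigma\equiv HV_\sigma$ is then an invertible triangular system for $\beta_0,\dots,\beta_{r-1}$. By uniqueness, its solution is the one in Lemma~\ref{lem:interp}, and so $F_\sigma[H]=1$.

For $\sigma=(+-)^b+$, this computation applies to the first $2b$ letters. It gives $V_{2b}=1$ and $U_{2b}=1+(1-u)\beta$, where $\beta$ consists of the first $b$ terms of $(H-1)/(1-u)$. By~\eqref{eq:rec}, $F_\sigma[H]-1=v_{2b}=[u^b]\,(H-1)/(1-u)$, which is the stated formula.

By Lemma~\ref{lem:sym}, $c_\sigma(n)-c_{\sigma^c}(n)$ vanishes unless $n\equiv2\pmod4$, in which case it equals $\frac2n\sum\mu(d)\chi_\sigma(d,n/d)$, summed over the even divisors of $n$. In both cases $\chi_\sigma(d,n/d)$ is the same for all these divisors, so the sum is zero for $n>2$. For $n=2$ it is zero because $\chi_\sigma(2,1)=0$.
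\end{proof}

The equality for alternating signatures is due to Archer and Lauderdale~\cite{AL}. The shortest example in which the signature is not alternating is ${+}{-}{-}{+}$. Here~\eqref{eq:rec} gives
$$G^1_{+--+}=\tfrac14\bigl(z^4-(1+dy)z^3+2z^2+(1-dy)z+1\bigr),$$
and so
$$p_n(\Sigma_{+--+})=p_n(\Sigma_{-++-})=\frac1{4n}\sum_{\substack{d\mid n\\ d\text{ odd}}}\mu(d)\Bigl(4^{n/d}-(n+3)3^{n/d-1}+2^{n/d+1}-n+1\Bigr).$$
The first values are $1,1,2,6,22,85,334,1312$.

\section{Signed shifts with the same number of periodic patterns}\label{sec:class}

Our main theorem states that there are no further coincidences.

\begin{theorem}\label{thm:main}
Let $\sigma$ and $\sigma'$ be signatures of length at least $2$. Then $c_\sigma(n)=c_{\sigma'}(n)$ for all $n$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\sigma'\in\{\sigma,\sigma^R\}$;
\item[(b)] $\sigma$ is paired or alternating, and $\sigma'\in\{\sigma^c,(\sigma^c)^R\}$.
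\end{enumerate}
Moreover, $p_n(\Sigma_\sigma)=p_n(\Sigma_{\sigma'})$ for all $n$ if and only if (a) or (b) holds or $\{\sigma,\sigma'\}=\{++,--\}$.
\end{theorem}

We will first show that the numbers $c_\sigma(n)$ give partial information about two rational functions $\Psi^0_\sigma$ and $\Psi^1_\sigma$. Then we recover $\sigma$ from this information, in three cases. Primes mark the quantities attached to $\sigma'$.

\subsection{First-order terms}

Let $\Res$ denote the sum of the residues at $x=1$ and $x=-1$. Note that $\sigma$ and $\sigma^R$ have the same polynomial $\omega$.

\begin{lemma}\label{lem:deriv}
Let $g$ be analytic near $\pm1$, and let $U_\sigma$ and $V_{\sigma^R}$ be computed from the same function $H$. Then
$$\frac{d}{d\eta}F_\sigma[He^{\eta g}]\Big|_{\eta=0}=-\Res\frac{g\,U_\sigma V_{\sigma^R}}{x^2\omega}.$$
\end{lemma}

\begin{proof}
Write $U,V$ for the polynomials of $\sigma$ and $U^*,V^*$ for those of $\sigma^R$, and let dots denote derivatives at $\eta=0$. Differentiating the congruence gives $\dot U-H\dot V\equiv gU$. After multiplying by $V^*$,
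$$gUV^*\equiv\dot UV^*-\dot VU^*=\sum_t\dot v_t\,(f_t^+V^*-f_t^-U^*).$$
So it is enough to prove that $\Res\,(f_t^+V^*-f_t^-U^*)/(x^2\omega)=-1$ for each $t$.

The summands $1$ in $U^*$ and $V^*$ contribute $\Res\omega_t/(x\omega)$. This equals $-1$, since the function has residue $1$ at the origin and is $O(x^{-2})$ at infinity. The other summands correspond to the letters $\sigma_s$. The one for $\sigma_s$ is a multiple of $(\omega/\omega_{s+1})(1,1-x)$ or $(\omega/\omega_{s+1})(1+x,1)$, according to the sign of $\sigma_s$. It contributes nothing if $\sigma_s=\sigma_t$, and a multiple of $\Res\omega_t/\omega_{s+1}$ otherwise. In the latter case $s\ne t$, so $\omega_t/\omega_{s+1}$ is either a polynomial or $O(x^{-2})$, and its residues add up to zero.
\end{proof}

The {\em proper part} of a rational function of $x$ is what remains after subtracting its polynomial part. For $\epsilon\in\{0,1\}$, let $\Psi^\epsilon_\sigma$ be the proper part of $U_\sigma V_{\sigma^R}/\omega$, computed with $H=z^{\iota_\epsilon}$. We expand it in powers of $1/x$. Applying Lemma~\ref{lem:deriv} with $g=x^d-\iota_\epsilon$ and with $g=\iota_\epsilon$, and adding the results, we get
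\begin{equation}\label{eq:first}
(\partial_y+z\partial_z)G^\epsilon_\sigma\big|_{y=0}=-\Res x^{d-2}\Psi_\sigma^\epsilon=-[x^{1-d}]\Psi^\epsilon_\sigma\qquad(d\ge2,\ d\equiv\epsilon\bmod 2).
\end{equation}
Thus $G^0_\sigma$ determines the odd part of $\Psi^0_\sigma$ as a function of $x$, and $G^1_\sigma$ determines the even part of $\Psi^1_\sigma$. Observe also that $\Psi_\sigma^0=\Psi_\sigma^1$ when $z=-1$.

The function $\Psi^0_\sigma$ can be written down explicitly. Think of $\sigma$ as a lattice path with vertices $(a_t,b_t)$. Let $W_t=X^{a_t}Y^{b_t}$ and $W=W_k$, and define
$$A_\sigma(X,Y)=\sum_{t=0}^{k-1}\sigma_t(W_t+W_{t+1}).$$
For $0<t<k$, the coefficient of $W_t$ is $\sigma_{t-1}+\sigma_t$. We have $A_{\sigma^R}(X,Y)=W\!A_\sigma(X^{-1},Y^{-1})$ and $A_\sigma(1,1)=2h$. We turn polynomials in $X,Y$ into functions of $x$ by substituting
$$X=z(1-x),\qquad Y=z^{-1}(1+x),$$
so that $XY=u$ and $W_t=z^{a_t-b_t}\omega_t$.

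\begin{lemma}\label{lem:constant}
We have $G^0_\sigma(z,0,d)=z^h$, and $\Psi^0_\sigma$ is the proper part of
\begin{equation}\label{eq:Psi0}
\frac{z^{h-1}}{4W}\bigl(z+1+(z-1)A_\sigma\bigr)\bigl(z+1+(z-1)A_{\sigma^R}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Take $H=z$ and $v_t=z^{a_{t+1}-b_{t+1}}-z^{a_t-b_t}$. For either sign of $\sigma_t$,
$$v_t(f_t^+-zf_t^-)=(z-1)(W_t-W_{t+1}),\qquad v_t(f_t^++zf_t^-)=(z-1)\sigma_t(W_t+W_{t+1}).$$
Summing the first identity gives $U_\sigma-zV_\sigma=(1-z)W\equiv0$. So these are the numbers of Lemma~\ref{lem:interp}, and $F_\sigma[z]=z^h$. Summing the second gives $2U_\sigma\equiv2zV_\sigma\equiv z+1+(z-1)A_\sigma$.
\end{proof}

\subsection{Removing the M\"obius sum}

The proof of Proposition~\ref{prop:paired} shows that different functions $\chi_\sigma$ can give the same sum~\eqref{eq:main}. The next lemma limits how this can happen.

\begin{lemma}\label{lem:mobius}
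Fix $n_0\in\{1,2\}$. For positive integers $e$ and $m$, with $e$ odd and $m\equiv n_0\pmod2$, let
$$f(e,m)=\sum_{j=1}^KQ_j(m,e)j^m+Z_m(e),$$
where the $Q_j$ and $Z_m$ are polynomials and $Z_m=0$ for large $m$. Suppose that
$$\sum_{e\mid n,\ e\text{ odd}}\mu(e)f(e,n/e)=0$$
for every $n\equiv n_0\pmod2$ that has an odd prime factor. Then $Q_j=0$ for $j\ge2$, all the $Z_m$ vanish, and $Q_1(m,e)=R(em)$ for a polynomial $R$.
\end{lemma}

\begin{proof}
We first show by induction on the odd squarefree number $e$ that $Q_j(\cdot,e)=0$ for $j\ge2$. Take $n=n_0ep$, with $p$ a large prime. The terms indexed by multiples of $p$ are polynomials in $p$. By induction, so are the terms indexed by proper divisors of $e$. Hence $f(e,n_0p)$ grows at most polynomially along the primes, which proves the claim. Since there are infinitely many $e$, we get $Q_j=0$ for $j\ge2$.

Next take $n=n_0p^s$, with $p$ an odd prime and $s$ large. We find that $Q_1(pm,1)=Q_1(m,p)$ for infinitely many $m$. So $Q_1(m,e)=R(em)$ with $R=Q_1(\cdot,1)$, and this part of $f$ contributes zero to the sums in the hypothesis.

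Finally, take $n=mp$ with $p$ a large prime. The hypothesis now says that $\sum\mu(e)Z_{m/e}(ep)=0$, summed over the odd divisors $e$ of $m$. It follows by induction on $m$ that $Z_m=0$.
\end{proof}

\begin{lemma}\label{lem:data}
Suppose that $c_\sigma(n)=c_{\sigma'}(n)$ for all $n$. Then $k=k'$, the difference $\Psi^1_\sigma-\Psi^1_{\sigma'}$ is an odd function of $x$, and one of the following holds:
\begin{enumerate}
\item[(i)] $h=h'$, and $\Psi^0_\sigma-\Psi^0_{\sigma'}$ is an even function of $x$;
\item[(ii)] $h=-h'=\pm1$, and $[x^{-\ell}]\Psi^0_\sigma=[x^{-\ell}]\Psi^0_{\sigma'}$ for every odd $\ell<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Corollary~\ref{cor:asym} gives $k=k'$. Let $\delta=\chi_\sigma-\chi_{\sigma'}$, so that $\sum_{d\mid n}\mu(d)\delta(d,n/d)=0$ for all $n$. Apply Lemma~\ref{lem:mobius} to the odd values of $n$. By Proposition~\ref{prop:shape}, we get a polynomial $R_0$ with $\delta(d,m)=R_0(dm)$ for odd $d$ and all $m\ge1$.

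The odd divisors therefore contribute zero whenever $n$ has an odd prime factor. So Lemma~\ref{lem:mobius} also applies to $f(e,m)=\delta(2e,m)$, once for each parity of $m$. It gives polynomials $R_1$ and $R_2$ such that $\delta(d,m)=R_1(dm)$ for odd $m$, and $\delta(d,m)=R_2(dm)$ for even $m$. These equalities hold for $d\equiv2\pmod4$, and hence for all even $d$, since both sides are polynomials in $d$. Taking $n=4,8,16,\dots$ shows that $R_2=R_0$.

For a polynomial $R$ and a fixed $d$, write $\sum_{m\ge0}R(dm)y^m/m!=T_R(y)e^y$. Then $T_R$ is a polynomial, and the sum of its coefficients of $y^0$ and $y^1$ is $R(d)$. Because $e^y$ is transcendental over $\mathbb C(y)$, we conclude that
\begin{align*}
G^1_\sigma-G^1_{\sigma'}&=T_{R_0}(y)\,z-R_0(0),\\
G^0_\sigma-G^0_{\sigma'}&=\tfrac12T_{R_0+R_1}(y)\,z+\tfrac12T_{R_0-R_1}(-y)\,z^{-1}-R_0(0).
\end{align*}
Put $y=0$ in the second equation. By Lemma~\ref{lem:constant}, $z^h-z^{h'}$ is a linear combination of $z^{-1}$, $1$ and $z$. Since $h\equiv k\equiv h'\pmod2$, either $h=h'$ or $h=-h'=\pm1$.

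Now $\chi_\sigma(d,1)=\e_0N^{d-1}\one$ is the value at $0$ of the remainder of $x^{d-1}$ modulo $\omega$, because $\omega_t(0)=1$ for all $t$. We have $\omega'(x)=\omega(\pm x)$, where $\omega'$ is the polynomial of $\sigma'$. Hence $R_0(d)=\delta(d,1)=0$ for odd $d$, and so $R_0=0$ and $G^1_\sigma=G^1_{\sigma'}$. If $h=h'$, then $R_1=0$ for the same reason, and $G^0_\sigma=G^0_{\sigma'}$. In general,
$$(\partial_y+z\partial_z)(G^0_\sigma-G^0_{\sigma'})\big|_{y=0}=\tfrac12R_1(d)(z+z^{-1}),$$
and $R_1(d)=\delta(d,1)=0$ for even $d\le k$, since $x^{d-1}$ is then its own remainder. The lemma follows from~\eqref{eq:first}.
\end{proof}

\subsection{Signatures of different heights}

In case (ii) of Lemma~\ref{lem:data}, it suffices to look at the first odd term of the expansion at infinity.

\begin{lemma}\label{lem:opposite}
If $k=k'$ and condition (ii) holds, then $\sigma$ is alternating and $\sigma'=\sigma^c$.
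\end{lemma}

\begin{proof}
Assume that $h=1$ and $h'=-1$. Expanding~\eqref{eq:Psi0} and discarding polynomials,
$$\Psi^0_\sigma=z^{h-1}\sum_{0\le s<t\le k}g_sg_t\,W_s/W_t.$$
Here $g_t=(z-1)(\sigma_{t-1}+\sigma_t)/2$ for $0<t<k$. Each of $g_0$ and $g_k$ equals $z$ or $1$, according to whether the corresponding end letter of $\sigma$ is $+$ or $-$. The indices with $g_t\ne0$ cut $\sigma$ into its maximal alternating factors. Since $k$ is odd, each of $\sigma$ and $\sigma'$ has such a factor of odd length. Let $\ell$ be the least odd length that occurs in either word, and suppose that $\ell<k$.

If all the factors between $s$ and $t$ have even length, then $W_s/W_t$ is a power of $u$, which is an even function of $x$. Otherwise $t-s\ge\ell$, and $W_s/W_t=O(x^{s-t})$. So the coefficient of $x^{-\ell}$ comes only from the maximal alternating factors of length $\ell$. If such a factor begins and ends with $\varepsilon$, then
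$$W_s/W_t=(-1)^{(\ell+1)/2}\,\varepsilon z^{-\varepsilon}x^{-\ell}+O(x^{-\ell-1}).$$
After division by $(-1)^{(\ell+1)/2}(z-1)$, the contributions of these factors are as follows.
$$\begin{array}{c|cccc}
&+,\text{ interior}&+,\text{ at an end}&-,\text{ interior}&-,\text{ at an end}\\ \hline
\sigma&1-z^{-1}&1&z-z^2&z\\
\sigma'&z^{-2}-z^{-3}&z^{-2}&z^{-1}-1&z^{-1}
\end{array}$$
By (ii), the totals for $\sigma$ and $\sigma'$ agree. The coefficients of $z^2$ and $z$ show that $\sigma$ has no factor of length $\ell$ with $\varepsilon=-$. Those of $z^{-3}$ and $z^{-2}$ show that $\sigma'$ has none with $\varepsilon=+$. The constant terms now exclude the remaining factors of $\sigma$ and the interior ones of $\sigma'$. Finally, the coefficient of $z^{-1}$ excludes those at the ends of $\sigma'$.

This contradicts the choice of $\ell$. Hence $\ell=k$, and both words are alternating. They are complementary because their heights differ.
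\end{proof}

\subsection{Signatures of the same height}

Two signatures of the same length and height are paths in the same $a\times b$ rectangle. Let $D_\sigma=\sum X^iY^j$, summed over the cells $[i,i+1]\times[j,j+1]$ of the rectangle that lie below the path $\sigma$. Changing a factor $+-$ to $-+$ at the vertex $W_t$ adds $W_t$ to $D_\sigma$ and adds $-2(1-u)W_t$ to $A_\sigma$, where $u=XY$. It follows that
\begin{equation}\label{eq:cells}
A_\sigma-A_{\sigma'}=2(1-u)(D_{\sigma'}-D_\sigma).
\end{equation}
We grade Laurent polynomials by giving $X^iY^j$ the degree $i-j$.

\begin{lemma}\label{lem:same}
Suppose that $c_\sigma(n)=c_{\sigma'}(n)$ for all $n$ and that $h=h'$. Then $A_\sigma A_{\sigma^R}=A_{\sigma'}A_{\sigma'^R}$ in $\mathbb Z[X,Y]$. Moreover, either $\sigma'\in\{\sigma,\sigma^R\}$, or both signatures are paired.
\end{lemma}

\begin{proof}
Abbreviate $A_\sigma,A_{\sigma^R},A_{\sigma'},A_{\sigma'^R}$ as $A,A^R,A',A'^R$, and do the same for $D$. Let
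$$B=D'+D'^R-D-D^R,\qquad K=\frac{A+A^R-A'-A'^R}{W}=\frac{2(1-u)B}{W},\qquad L=\frac{AA^R-A'A'^R}{W}.$$
By~\eqref{eq:Psi0}, $\Psi^0_\sigma-\Psi^0_{\sigma'}$ is the proper part of
\begin{equation}\label{eq:KL}
\tfrac14z^{h-1}(z-1)\bigl((z+1)K+(z-1)L\bigr).
\end{equation}
Every monomial of $K$ or $L$ is a quotient of two vertices of a path, so its two exponents are both nonpositive or both nonnegative. The proper part is thus obtained by keeping the nonconstant monomials $X^{-\alpha}Y^{-\beta}$ with $\alpha,\beta\ge0$.

\medskip
\noindent{\em Step 1: $B$ is homogeneous of degree $h$.}
For $e\ge1$, write the odd part of $(1+x)^e$ as $x\,o_e(u)$. Then $o_e$ is a polynomial with constant term $2^{e-1}$. The odd part of $X^{-\alpha}Y^{-\beta}$ is
$$x\,z^{-e}o_e(u)u^{-\alpha}\ \text{ if }\alpha-\beta=e\ge1,\qquad -x\,z^{e}o_e(u)u^{-\beta}\ \text{ if }\beta-\alpha=e\ge1,$$
and it is zero if $\alpha=\beta$. By Lemma~\ref{lem:data}(i), these odd parts cancel in $(z+1)K+(z-1)L$. In this expression, monomials with $\alpha>\beta$ produce only nonpositive powers of $z$, and those with $\alpha<\beta$ produce only positive powers. So the two kinds cancel separately. For the first kind, this means that
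\begin{equation}\label{eq:side}
\sum_{e\ge1}z^{-e}o_e(u)\bigl((z+1)K_e(u)+(z-1)L_e(u)\bigr)=0,
\end{equation}
where $K_e(u)=\sum_{\alpha\ge e}u^{-\alpha}[X^{-\alpha}Y^{e-\alpha}]K$, and $L_e$ is defined in the same way. Let $B_{\alpha,\beta}$ be the coefficient of $X^{a-\alpha}Y^{b-\beta}$ in $B$. Setting $z=1$ in~\eqref{eq:side} and dividing by $4(1-u)$ gives
$$\sum_{\alpha>\beta}B_{\alpha,\beta}\,o_{\alpha-\beta}(u)\,u^{-\alpha}=0.$$

Suppose that $B_{\alpha,\beta}\ne0$ for some $\alpha>\beta$, and take $\alpha$ as large as possible. The coefficient of $u^{-\alpha}$ shows that $\sum_{\beta<\alpha}B_{\alpha,\beta}2^{\alpha-\beta-1}=0$. The cells in this sum lie in one column, and their weights double at each step upward. The cells below a given path form a bottom segment of them. Let these segments have lengths $l_1,l_2$ for $D,D^R$, and $l_3,l_4$ for $D',D'^R$. The equation becomes
$$2^{l_1}+2^{l_2}=2^{l_3}+2^{l_4}.$$
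Hence $\{l_1,l_2\}=\{l_3,l_4\}$ as multisets, and $B_{\alpha,\beta}=0$ for all $\beta<\alpha$, a contradiction. The same argument, applied to rows and to the cells above the paths, shows that $B_{\alpha,\beta}=0$ for $\alpha<\beta$.

\medskip
\noindent{\em Step 2: $L=0$.}
By Step 1, all the $K_e$ vanish, and then so do all the $L_e$, by~\eqref{eq:side}. The same holds for the monomials with $\alpha<\beta$. So the proper part of $L$ is a polynomial in $1/u$, which is even in $x$ and does not involve $z$. At $z=-1$ we have $\Psi^0=\Psi^1$, so by~\eqref{eq:KL} this proper part equals $\pm(\Psi^1_\sigma-\Psi^1_{\sigma'})$. It is therefore also odd, by Lemma~\ref{lem:data}, and so it is zero. Now
$$L=A(X,Y)A(X^{-1},Y^{-1})-A'(X,Y)A'(X^{-1},Y^{-1})$$
is unchanged when both variables are inverted, so $L$ is a constant. Its value at $X=Y=1$ is $4h^2-4h'^2=0$.

\medskip
\noindent{\em Step 3.}
Since $AA^R=A'A'^R$, we have $(A-A')(A^R-A')=-A'(A+A^R-A'-A'^R)$. By~\eqref{eq:cells},
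\begin{equation}\label{eq:factor}
2(1-u)(D'-D)(D'-D^R)=-A'B.
\end{equation}
Suppose that $\sigma'\notin\{\sigma,\sigma^R\}$. Then the left side is nonzero, so $K\ne0$. The polynomial $WK$ is homogeneous of degree $h$. It is also fixed by the map $P\mapsto WP(X^{-1},Y^{-1})$, which takes degree $h$ to degree $0$. Hence $h=0$.

Now reduce modulo $2$. The polynomial $A'$ becomes $1+u^a$, which is nonzero, so all the coefficients of $B$ are even. They lie between $-2$ and $2$, so $B/2$ is nonzero modulo $2$. After dividing~\eqref{eq:factor} by $2$, its right side reduces to a nonzero homogeneous element of $\mathbb F_2[X,Y]$. The factors of such an element are homogeneous. The polynomials $D'-D$ and $D'-D^R$ have coefficients in $\{0,\pm1\}$, so they are homogeneous over $\mathbb Z$ as well. By~\eqref{eq:factor}, $A'$ is homogeneous, and its degree is $0$ because its constant term is $\pm1$.

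For odd $t$, the monomial $W'_t$ has odd degree, so its coefficient $\sigma'_{t-1}+\sigma'_t$ in $A'$ is zero. This says that $\sigma'$ is paired. By symmetry, so is $\sigma$.
\end{proof}

\subsection{Paired signatures}

By Proposition~\ref{prop:paired}, even values of $d$ cannot tell paired signatures apart. To separate them, we expand $\Psi^1_\sigma$ around $z=1$.

\begin{lemma}\label{lem:paired}
If $\sigma$ and $\sigma'$ are paired and $c_\sigma(n)=c_{\sigma'}(n)$ for all $n$, then $\sigma'\in\{\sigma,\sigma^R,\sigma^c,(\sigma^c)^R\}$.
\end{lemma}

\begin{proof}
Let $k=2r$, and compute modulo $u^r$. Put
$$\theta=\frac{z-1}{z+1},\qquad\gamma=(1-u)^{-1/2}=\sum_{i\ge0}\gamma_iu^i,\qquad\gamma_i=4^{-i}\binom{2i}{i}.$$
Then $\iota_1=x\gamma$. For $H=z^{\iota_1}$, the congruence $U_\sigma\equiv HV_\sigma$ reads $U_\sigma-V_\sigma\equiv\theta\iota_1(U_\sigma+V_\sigma)$. Substituting~\eqref{eq:UVpaired} and separating the odd and even parts, we get
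$$\alpha=\theta\gamma\,(2+2\alpha+x^2\beta),\qquad s*\beta=-\theta\gamma\,(s*\alpha).$$
Let $\xi=2\theta\gamma/(1-2\theta\gamma)$, which does not depend on $s$. Eliminating $\beta$ gives
\begin{equation}\label{eq:alpha}
\alpha=\xi-\tfrac12\theta\,\xi\,(1-u)\bigl(s*(\gamma\,(s*\alpha))\bigr).
\end{equation}
Denote the solution by $\alpha[s]$, and regard it as a power series in $\theta$. Its coefficient $\alpha_j[s]$ depends only on $s_0,\dots,s_j$, and $\alpha[-s]=\alpha[s]$. Since $\xi=O(\theta)$, we have $\alpha[s]=\xi+O(\theta^3)$. Substituting this into the right side of~\eqref{eq:alpha}, we obtain, for $j\ge1$,
\begin{equation}\label{eq:alphaj}
\alpha_j[s]=(\text{terms not involving }s_j)-\tfrac12\theta\,\xi_0\,s_j\sum_{i<j}\gamma_{j-i}s_i\xi_i+O(\theta^5).
\end{equation}

Let $s$ and $\tilde s$ be the block sequences of $\sigma$ and $\sigma^R$. Normalize them as $\lambda=s_0s$ and $\rho=\tilde s_0\tilde s$, so that both begin with $+1$, and put $\kappa=s_0\tilde s_0$. We have $U_\sigma-V_\sigma\equiv x\bigl(\alpha-\theta\iota_1(s*\alpha)\bigr)$ and
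$$U_\sigma V_{\sigma^R}\equiv\frac{1-\theta^2}{4\theta^2}\,(U_\sigma-V_\sigma)(U_{\sigma^R}-V_{\sigma^R}).$$
So the even part of $U_\sigma V_{\sigma^R}$ is $(1-\theta^2)x^2/(4\theta^2)$ times
$$\Theta=\alpha[\lambda]\,\alpha[\rho]+\kappa\theta^2\,(\lambda*\alpha[\lambda])\,(\rho*\alpha[\rho]).$$
By Lemma~\ref{lem:data}, $\Theta=\Theta'$ modulo $u^r$. In addition, $A_\sigma=(1-u)\sum_js_ju^j$, so Lemma~\ref{lem:same} gives $\kappa=\kappa'$ and
\begin{equation}\label{eq:auto}
\Bigl(\sum_j\lambda_ju^j\Bigr)\Bigl(\sum_j\rho_ju^j\Bigr)=\Bigl(\sum_j\lambda'_ju^j\Bigr)\Bigl(\sum_j\rho'_ju^j\Bigr).
\end{equation}

Reversing $\sigma'$ exchanges $\lambda'$ and $\rho'$. Of these two orientations, choose one for which the pairs $(\lambda_i,\rho_i)$ and $(\lambda'_i,\rho'_i)$ agree on the longest initial interval. If they agree for all $i$, then $s'=\pm s$, and we are done. Otherwise, let $j\ge1$ be the first index where they differ. By~\eqref{eq:auto}, $\lambda_j+\rho_j=\lambda'_j+\rho'_j$, so
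$$\lambda_j=\rho'_j=-\rho_j=-\lambda'_j.$$
Our choice of orientation now implies that $\lambda_i\ne\rho_i$ for some $i<j$.

In the coefficient of $u^j$ in $\Theta$, the only terms that involve $\lambda_j$ or $\rho_j$ are
$$\alpha_0\bigl(\alpha_j[\lambda]+\alpha_j[\rho]+\kappa\theta^2(\lambda_j\alpha_j[\lambda]+\rho_j\alpha_j[\rho])\bigr).$$
Here $\alpha_0$ is nonzero and does not depend on the signature. Also, $\theta^2(\lambda_j\alpha_j[\lambda]+\rho_j\alpha_j[\rho])=O(\theta^5)$, because $\lambda_j+\rho_j=0$. The same is true for $\sigma'$. Comparing $\Theta$ with $\Theta'$ and using~\eqref{eq:alphaj}, we get
$$\theta\,\xi_0\sum_{i<j}\gamma_{j-i}(\lambda_i-\rho_i)\,\xi_i=O(\theta^5).$$
Since $\gamma^2=1/(1-u)$, we have $\xi_i=2\gamma_i\theta+4\theta^2+O(\theta^3)$. The last sum is therefore $O(\theta^3)$, and its coefficient of $\theta^2$ gives
$$\sum_{i<j}\gamma_{j-i}(\lambda_i-\rho_i)=0.$$
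However, $\gamma_m/\gamma_{m-1}=(2m-1)/(2m)$, so the numbers $\gamma_m$ have distinct $2$-adic valuations. Each $\lambda_i-\rho_i$ is $0$ or $\pm2$, and not all of them are zero. So the sum cannot vanish, which is a contradiction.
\end{proof}

With these lemmas in place, the classification follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of (a) and (b) implies that $c_\sigma=c_{\sigma'}$, by Lemma~\ref{lem:sym} and Proposition~\ref{prop:paired}, since alternating signatures of even length are paired. Conversely, suppose that $c_\sigma=c_{\sigma'}$. In case (ii) of Lemma~\ref{lem:data}, Lemma~\ref{lem:opposite} gives (b). In case (i), Lemmas~\ref{lem:same} and~\ref{lem:paired} give (a) or (b).

If neither signature consists only of minuses, the statement about periodic patterns follows from Theorem~\ref{thm:AE}. If $\sigma=-^k$ and $p_n(\Sigma_\sigma)=p_n(\Sigma_{\sigma'})$ for all $n$, then Corollary~\ref{cor:asym} forces $\sigma'\in\{+^k,-^k\}$. Corollary~\ref{cor:const} settles this case.
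\end{proof}

\section{Pattern-avoiding cyclic permutations}\label{sec:avoid}

Every class $\S^\sigma$ is defined by finitely many forbidden patterns~\cite{Atk}. Thus Theorem~\ref{thm:enum} counts the cycles that avoid the basis of an arbitrary vector grid class. In the terminology of~\cite{AL}, two such classes are {\em cyc-Wilf-equivalent} if they contain equally many $n$-cycles for every $n$. The first part of Theorem~\ref{thm:main} is the complete classification under this relation. For $k=3$ it gives the five classes found in~\cite{AL}. For $k=4$ there are nine classes, and the only equivalence not explained by reversal is the one between ${+}{-}{-}{+}$ and ${-}{+}{+}{-}$.

Reversal and complementation of $\sigma$ preserve the number of permutations of each length in $\S^\sigma$. So Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
Two vector grid classes that are cyc-Wilf-equivalent are symmetries of each other. In particular, they are Wilf-equivalent.
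\end{corollary}

Our proof uses lengths in every residue class modulo $4$, and it does not settle the two coarser relations. Archer and Lauderdale call two classes {\em weakly} cyc-Wilf-equivalent if $c_\sigma(n)=c_{\sigma'}(n)$ for all $n\not\equiv2\pmod4$. We do not know whether this condition, or ordinary Wilf-equivalence, already forces $\sigma'\in\{\sigma,\sigma^R,\sigma^c,(\sigma^c)^R\}$.

\end{document}
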